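\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{fact}[prop]{Fact}
\newtheorem{rem}[prop]{Remark}
\theoremstyle{remark}
\newtheorem{claim}[prop]{Claim}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}(\mathbb{R}^d)}
\newcommand{\hpq}{\mathbb{H}^{p,q-1}}
\newcommand{\Om}{\pmb{\Omega}_\rho}
\newcommand{\cone}{\mathcal{C}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\fin}{\hfill$\diamond$}
\DeclareMathOperator{\supp}{supp}
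\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Counting by a minimum principle]{Counting for special-orthogonal Anosov representations by a minimum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a totally geodesic copy of the Riemannian symmetric space of $\mathrm{PSO}(p,q-1)$ inside that of $\mathrm{PSO}(p,q)$. Under a transversality assumption, Carvajales proved a purely exponential asymptotic for the number of translates of $S$ by a projective Anosov subgroup that come within distance $t$ of $S$, or of a point of $S$. We give a short proof of both theorems in their full generality. A partition of unity yields one smoothed count which can be computed exactly, and a minimum principle shows that this identity determines the limit of the rescaled orbit of a vector. No coding, mixing, ergodic theorem or counting of periodic orbits is used.
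\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An orbital counting problem asks how many points of a discrete orbit lie within distance $t$ of a given one, for large $t$. The usual method goes back to Margulis \cite{Mar}: one attaches a flow to the group, proves that it is mixing or that its periodic orbits equidistribute, and converts this information into a count. See Eskin-McMullen \cite{EM} for lattices, Roblin \cite{Rob} and Oh-Shah \cite{OS} for negative curvature, and Sambarino \cite{Sam} for Anosov representations. In this paper we show that the counting theorems of Carvajales \cite{Car} can be proved without the ergodic theory of a flow.

Let $p,q\geq 1$ with $d:=p+q>2$, let $\ip{\cdot}{\cdot}$ be a symmetric bilinear form of signature $(p,q)$ on $\R^d$, and put $G:=\mathrm{PSO}(p,q)$. The negative definite $q$-planes of $\R^d$ form the Riemannian symmetric space $X_G$, and the negative lines form the pseudo-Riemannian hyperbolic space $\hpq$. A point $o\in\hpq$ determines the totally geodesic submanifold
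\[
S^o:=\{\tau\in X_G:\ o\subset\tau\}.
\]
For a discrete subgroup $\Delta<G$ and $\tau\in S^o$, the functions to be studied are
\begin{align*}
N_\Delta(S^o,t)&:=\#\{g\in\Delta:\ d_{X_G}(S^o,gS^o)\leq t\},\\
N_\Delta(S^o,\tau,t)&:=\#\{g\in\Delta:\ d_{X_G}(\tau,gS^o)\leq t\}.
\end{align*}

\subsection{Main results in $X_G$}

Let $\Gamma$ be a non elementary word hyperbolic group and $\rho:\Gamma\to G$ a $P_1^{p,q}$-Anosov representation, with limit set $\Lambda\subset\PP$ (see Section \ref{sec anosov}). Let $\Om$ be the set of points of $\hpq$ which are orthogonal to no line of $\Lambda$.

\begin{main}[Carvajales \cite{Car}]\label{thm A}
Let $o\in\Om$. Then $N_{\rho(\Gamma)}(S^o,t)$ is finite for all $t$, and there are constants $h>0$, depending only on $\rho$, and $M>0$ such that
\[
N_{\rho(\Gamma)}(S^o,t)\sim \frac{e^{ht}}{M}\qquad(t\to\infty).
\]
\end{main}

\begin{main}[Carvajales \cite{Car}]\label{thm B}
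Let $o\in\Om$ and $\tau\in S^o$. Then $N_{\rho(\Gamma)}(S^o,\tau,t)$ is finite for all $t$, and there is a constant $M'>0$ such that, with the same $h$,
\[
N_{\rho(\Gamma)}(S^o,\tau,t)\sim \frac{e^{ht}}{M'}\qquad(t\to\infty).
\]
\end{main}

The group may have torsion and the representation may be reducible. The constants $M$ and $M'$ are given in \eqref{eq constants}. We also recover the equidistribution statements which accompany these theorems in \cite{Car} (Corollary \ref{cor count}), and the fact that $h$ is the entropy of $\rho$ (Appendix \ref{app}).

\subsection{Interpretation in $\R^{p,q}$}

We take vectors and matrices up to sign, so that $G$ acts on $V:=\R^d/\pm$. The line spanned by $v$ is written $[v]$. The letter $o$ also stands for the vector on the line $o$ with $\ip{o}{o}=-1$. The \emph{cone over the limit set} is
\[
\cone:=\{w\in V\setminus\{0\}:\ [w]\in\Lambda\}.
\]
Both theorems count the points of the orbit of the vector $o$ in the dilates of a fixed region. They follow from a single statement, made precise in Proposition \ref{prop equi}.

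\begin{main}\label{thm C}
Let $o\in\Om$. As $T\to\infty$, the measures $T^{-h}\sum_{g\in\rho(\Gamma)}\delta_{go/T}$ converge in the weak-star topology of $C_c(V)^*$ to a non zero measure carried by $\cone$.
\end{main}

\subsubsection{\textbf{Relation with the work of Carvajales and with later work}}

The proof in \cite{Car} follows Sambarino \cite{Sam}. It uses a Markov coding of the geodesic flow of Bridgeman-Canary-Labourie-Sambarino \cite{BCLS}, the prime orbit theorem, the equidistribution of periodic orbits and the product structure of the measure of maximal entropy. Benoist's estimates for products of proximal matrices then turn periods into distances. Torsion elements, and elements whose two fixed points are close, need separate arguments.

Blayac-Canary-Zhu-Zimmer \cite{BCZZ} have since obtained the equidistribution of periodic orbits without coding, from a Hopf-Tsuji-Sullivan dichotomy and mixing. Edwards-Lee-Oh \cite{ELO,ELO2} deduce related counts for Zariski dense groups from local mixing. Related Poincar\'e series are studied by Cantrell \cite{Can} with transfer operators, and by Delarue-Guillarmou-Monclair \cite{DGM} with the resolvent of a flow.

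None of these results is used here. We import only the basic properties of limit maps and of hyperbolic groups listed in Facts \ref{fact anosov} and \ref{fact hyp}. The rest is linear algebra and weak-star compactness. The price is that the argument gives no error term.

\subsubsection{\textbf{Relation with the work of Mirzakhani and Bowen-Marcus}}

Several ideas below are borrowed. Rescaling an orbit and identifying its limits as invariant measures on a cone is Mirzakhani's way of counting simple closed geodesics \cite{Mir} (see also Erlandsson-Souto \cite{ES}). In rank one $\cone$ is a space of horospheres, and our Proposition \ref{prop unique} is a form of unique ergodicity of the horospherical foliation. For such results see Bowen-Marcus \cite{BM}, Burger \cite{Bur}, Roblin \cite{Rob}, Schapira \cite{Sch} and, in higher rank, Choi-Kim \cite{CK}. Deducing uniqueness from minimality by improving a lower bound is in the spirit of \cite{BM}, and of the renewal theorem of Erd\H{o}s-Feller-Pollard \cite{EFP}. Minimality on the cone (Proposition \ref{prop minimal}) is the analogue of results of Dal'Bo \cite{Dal} and Conze-Guivarc'h \cite{CG}, and it takes the place of the non arithmeticity of periods proved in \cite[Appendix A]{Car}. The measure of Lemma \ref{lem patterson} is Patterson's \cite{Pat}.

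Our contribution is to observe that one unfolding formula, \eqref{eq unfold}, can do all the work. It gives the a priori bound on the orbit, the normalization of the limits and their uniqueness.

\subsection{Outline of the proof}

\subsubsection*{\textbf{First step}}
We show that every orbit in $\cone$ is dense, and that $\Gamma$ acts properly and co-compactly on a space $Z$ of pairs $(v,y)$. Here $y\in\Lambda$, and $v$ is either a vector of $\cone$ or a rescaled point of the orbit of $o$.

\subsubsection*{\textbf{Second step}}
Integrating a partition of unity on $Z$ against Patterson's measure, we obtain a compactly supported function $k$ for which
\[
\sum_{g\in\rho(\Gamma)}k(go/T)=\mathrm{const}\cdot T^h\qquad\text{for every }T\geq1.
\]
So the measures of Theorem \ref{thm C} have limit points, and these are invariant measures on $\cone$ satisfying the same identity.

\subsubsection*{\textbf{Third step}}
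We average these invariant measures over dilations, and subtract the largest multiple of Patterson's measure lying below all of them. If anything were left, the first step would allow us to subtract more. Hence there is only one limit point.

\subsection{Organization of the paper}

Section \ref{sec distances} expresses the two distances in terms of vectors. The first step occupies Sections \ref{sec anosov} and \ref{sec omega}, and the other two are carried out in Section \ref{sec measures}. The theorems are deduced in Section \ref{sec distribution}. Appendix \ref{app} is not needed for them.

\section{Distances in the symmetric space $X_G$}\label{sec distances}

For $\tau\in X_G$, changing the sign of $\ip{\cdot}{\cdot}$ on the first summand of $\R^d=\tau\oplus\tau^\perp$ gives an inner product $(\cdot,\cdot)_\tau$, with norm $\|\cdot\|_\tau$. Every point of $X_G$ has the form $e^Y\tau$, where $Y\in\mathfrak{so}(p,q)$ maps each of $\tau$ and $\tau^\perp$ into the other. We normalize the metric as in \cite{Car}, that is,
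\[
d_{X_G}(\tau,e^Y\tau)^2=\tfrac12\operatorname{tr}(Y^2).
\]
Such a $Y$ is symmetric for $(\cdot,\cdot)_\tau$, and its non zero eigenvalues come in opposite pairs. So its operator norm is at most $d_{X_G}(\tau,e^Y\tau)$.

The next lemma replaces the generalized Cartan decompositions of \cite[Section 3]{Car}.

\begin{lemma}\label{lem distances}
Let $o\in\hpq$, $\tau\in X_G$ and $g\in G$. Then
\begin{enumerate}
\item $\cosh\big(2d_{X_G}(\tau,gS^o)\big)=\|go\|_\tau^2$;
\item $\cosh d_{X_G}(S^o,gS^o)=|\ip{o}{go}|$, provided that $|\ip{o}{go}|>1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $gS^o$ consists of the points of $X_G$ containing $v:=go$. Write $v=\cosh(s)u+\sinh(s)u'$ with $s\geq0$ and unit vectors $u\in\tau$, $u'\in\tau^\perp$. Then $\|v\|_\tau^2=\cosh 2s$. If $Y$ sends $u$ to $su'$, sends $u'$ to $su$ and vanishes on $\{u,u'\}^\perp$, then $v\in e^Y\tau$. Hence $d_{X_G}(\tau,gS^o)\leq s$. Conversely, let $e^Y\tau$ be any point containing $v$, so that $v=e^Yu_0$ for a unit vector $u_0\in\tau$. Odd powers of $Y$ map $\tau$ into $\tau^\perp$, so
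\[
\cosh 2s=(u_0,e^{2Y}u_0)_\tau=(u_0,\cosh(2Y)u_0)_\tau\leq\cosh\big(2d_{X_G}(\tau,e^Y\tau)\big).
\]
Thus $d_{X_G}(\tau,gS^o)=s$, which is (1).

For every $\tau\in S^o$ we get $|\ip{o}{v}|=\cosh(s)|\ip{o}{u}|\leq\cosh d_{X_G}(\tau,gS^o)$. If $|\ip{o}{v}|>1$, then up to sign $v=\cosh(\ell)o+\sinh(\ell)u''$ with $\ell>0$, $u''\in o^\perp$ and $\ip{u''}{u''}=1$. Equality then holds for any $\tau\in S^o$ orthogonal to $u''$. This proves (2).
\end{proof}

\begin{rem}
The number $\ell$ above is the length of the space-like geodesic segment of $\hpq$ from $o$ to $go$. So Theorem \ref{thm A} also counts these segments. \fin
\end{rem}

From now on $\tau$ is fixed, and $\|\cdot\|$ denotes both $\|\cdot\|_\tau$ and its operator norm. The unit vector on a line $y$ is written $\hat y$. For $g\in G$, the inverse $g^{-1}$ is the adjoint of $g$ for $\ip{\cdot}{\cdot}$, and $\|g^{-1}\|=\|g\|$.

\section{Projective Anosov representations}\label{sec anosov}

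\subsection{Reminders}

Let $|\cdot|$ be a word length on $\Gamma$. The representation $\rho$ is \emph{$P_1^{p,q}$-Anosov} if, for some $c>0$, the ratio of the two largest singular values of $\rho(\gamma)$ is at least $ce^{c|\gamma|}$ for all $\gamma\in\Gamma$. The kernel of $\rho$ is then finite. We replace $\Gamma$ by its image, which is again non elementary and hyperbolic, and we drop $\rho$ from the notation.

\begin{fact}[see \cite{BPS} and {\cite[Theorem 5.3]{GGKW}}]\label{fact anosov}
There is an equivariant homeomorphism from the Gromov boundary of $\Gamma$ onto a subset $\Lambda\subset\PP$, the \emph{limit set}, with the following properties.
\begin{enumerate}
\item For $v,w\in\cone$, one has $\ip{v}{w}=0$ if and only if $[v]=[w]$.
\item As $\gamma\to\infty$, the longest axis of the image under $\gamma$ of the unit sphere accumulates only on $\Lambda$.
\item An element of infinite order is \emph{proximal}: it has a single eigenvalue of maximal modulus, counted with multiplicity. The corresponding \emph{attracting line} is in $\Lambda$. \fin
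\end{enumerate}
\end{fact}

\begin{fact}[see \cite{GH,Bow}]\label{fact hyp}
The group $\Gamma$ has exponential growth and has elements of infinite order. Its boundary $\Lambda$ has no isolated point, and every orbit in $\Lambda$ is dense. Every $x\in\Lambda$ is \emph{conical}: there are $\gamma_n\to\infty$ and $x'\neq x''$ in $\Lambda$ such that $\gamma_nx\to x'$ and $\gamma_ny\to x''$ for all $y\in\Lambda\setminus\{x\}$. \fin
\end{fact}

Write $a\otimes b$ for the map $v\mapsto\ip{b}{v}a$. Its adjoint is $b\otimes a$. By the gap between singular values and Fact \ref{fact anosov}(2), applied to $\gamma_n$ and to $\gamma_n^{-1}$, every sequence $\gamma_n\to\infty$ has a subsequence along which
\begin{equation}\label{eq rank one}
\frac{\gamma_n}{\|\gamma_n\|}\to a\otimes b\quad\text{and}\quad\frac{\gamma_n^{-1}}{\|\gamma_n\|}\to b\otimes a,\qquad\text{with }a,b\in\cone.
\end{equation}

We define $h$ to be the critical exponent of the series $\sum_{\gamma\in\Gamma}\|\gamma\|^{-s}$. It does not depend on the norm. Since $\log\|\gamma\|$ is comparable to $|\gamma|$ for large $|\gamma|$, and $\Gamma$ has exponential growth, we have $0<h<\infty$.

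\subsection{Dynamics on the cone}

\begin{lemma}\label{lem contract}
For every $v\in\cone$ one has $\inf_{\gamma\in\Gamma}\|\gamma v\|=0$.
\end{lemma}

\begin{proof}
Take $\gamma_n,x',x''$ as in Fact \ref{fact hyp} for $x=[v]$, and assume \eqref{eq rank one}. Testing on a point $y\neq x,[b]$ shows that $[a]=x''$. The unit vectors $u_n:=\gamma_nv/\|\gamma_nv\|$ converge to a vector $u$ on $x'$, so
\[
\frac{\|v\|}{\|\gamma_n\|\,\|\gamma_nv\|}=\frac{\|\gamma_n^{-1}u_n\|}{\|\gamma_n\|}\longrightarrow|\ip{a}{u}|\,\|b\|>0.
\]
As $\|\gamma_n\|\to\infty$, it follows that $\|\gamma_nv\|\to0$.
\end{proof}

\begin{prop}\label{prop minimal}
Every $\Gamma$-orbit in $\cone$ is dense in $\cone$.
\end{prop}

\begin{proof}
Fix $g\in\Gamma$ of infinite order, with spectral radius $\lambda>1$. Let $a,b\in\cone$ span the attracting lines of $g$ and of its adjoint $g^{-1}$. After scaling $b$ we have $\lambda^{-n}g^n\to a\otimes b$. Let $\OO$ be the closure of $\Gamma a$ in $\cone$, and
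\[
P:=\{r>0:\ ra\in\OO\}=\{r>0:\ r\OO\subset\OO\}.
\]
This is a closed multiplicative semigroup containing $\lambda^{\mathbb Z}$. Closed subsemigroups of the circle $\R_{>0}/\lambda^{\mathbb Z}$ are groups, so $P$ is a group. For $v\in\OO$ and $\gamma\in\Gamma$, the vectors $\lambda^{-n}g^n\gamma^{-1}v\in\OO$ converge to $|\ip{\gamma b}{v}|a$. Therefore
\begin{equation}\label{eq periods}
|\ip{w}{v}|\in P\cup\{0\}\qquad\text{for all }w\in\Gamma b,\ v\in\OO.
\end{equation}

Suppose that $P$ is discrete. Take $v\in\Gamma a$ with $[v]\neq[a],[b]$. The vectors $v_n:=\lambda^{-n}g^nv$ lie in $\OO$, and with suitable signs they converge in $\R^d$ to a non zero multiple of $a$. If $w\in\Gamma b$ and $[w]\neq[a]$, then $\ip{w}{v_n}$ has a non zero limit, so by \eqref{eq periods} it is eventually constant. The lines of these vectors $w$ accumulate at $[a]$, so $a$ is a finite linear combination of them. Hence $\ip{a}{v_n}$ is eventually constant. This is absurd, because $|\ip{a}{v_n}|=\lambda^{-2n}|\ip{a}{v}|\neq0$. Thus $P=\R_{>0}$. Since the orbit of $[a]$ is dense in $\Lambda$, we get $\OO=\cone$.

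Now let $v\in\cone$ be arbitrary. By Lemma \ref{lem contract} there are $u_n\in\Gamma v$ with $u_n\to0$. Passing to a subsequence and applying a fixed element of $\Gamma$, we may assume that $[u_n]$ converges to a point other than $[b]$. Choose integers $j_n\to\infty$ with $\lambda^{j_n}\|u_n\|\in[1,\lambda]$. A subsequence of $g^{j_n}u_n$ converges to $ra$ for some $r>0$. So the closure of $\Gamma v$ contains $r\OO=\cone$.
\end{proof}

\section{Basepoints in $\Om$}\label{sec omega}

For the rest of the paper we fix $o\in\Om$. No map $a\otimes b$ with $a,b\in\cone$ vanishes at a point of $\Gamma o$. So \eqref{eq rank one} shows that $\|\gamma o\|/\|\gamma\|$ lies between two positive constants, and that for every $\beta\in\Gamma$
\begin{equation}\label{eq directions}
\dist([\gamma o],\Lambda)\to0\quad\text{and}\quad\dist([\gamma o],[\gamma\beta o])\to0\qquad\text{as }\gamma\to\infty.
\end{equation}
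Here $\dist$ is the angular distance on $\PP$. Note also that $\|\gamma o\|^2\geq|\ip{\gamma o}{\gamma o}|=1$.

We enlarge the cone by the rescaled orbit, and set
\[
E:=\cone\cup\{\gamma o/T:\ \gamma\in\Gamma,\ T\geq1\}.
\]
By \eqref{eq directions}, the set $E\cup\{0\}$ is closed in $V$, and the direction of $v\in E$ approaches $\Lambda$ as $\|v\|\to\infty$. For $v\in E$, the set $\Lambda_v:=\{y\in\Lambda:\ip{v}{\hat y}\neq0\}$ is open in $\Lambda$ and non empty, and $\Lambda_o=\Lambda$. Define
\[
Z:=\{(v,y):\ v\in E,\ y\in\Lambda_v\}.
\]
The part of $Z$ where $v\in\cone$ is the flow space of \cite{BCLS}.

\begin{prop}\label{prop cocompact}
The action of $\Gamma$ on $Z$ is properly discontinuous and co-compact.
\end{prop}

\begin{proof}
By putting $y=[w]$, identify $Z$ with the closed subset $\{(v,w)\in E\times\cone:|\ip{v}{w}|=1\}$ of $V\times V$. For every compact $Q\subset Z$ there is $c>0$ such that
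\begin{equation}\label{eq proper}
\|\gamma v\|+\|\gamma w\|\geq c\|\gamma\|\qquad\text{for all }\gamma\in\Gamma,\ (v,w)\in Q.
\end{equation}
Otherwise a limit $a\otimes b$ as in \eqref{eq rank one} would vanish on both vectors of some $(v,w)\in Q$. But $\ip{b}{w}=0$ forces $[b]=[w]$, and then $\ip{b}{v}\neq0$. Proper discontinuity follows from \eqref{eq proper}.

By \eqref{eq proper} again, each orbit contains a pair which minimizes $\|v\|+\|w\|$. It is enough to show that these pairs form a bounded set. If they do not, divide them by $\|v\|+\|w\|$ and take a limit. This gives $v,w\in\cone\cup\{0\}$ with
\[
\ip{v}{w}=0\qquad\text{and}\qquad\|\gamma v\|+\|\gamma w\|\geq\|v\|+\|w\|=1\quad\text{for all }\gamma\in\Gamma.
\]
By the first condition, $v$ and $w$ are multiples of a single vector of $\cone$. The second then contradicts Lemma \ref{lem contract}.
\end{proof}

\begin{lemma}\label{lem small}
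Let $Q\subset Z$ be compact and $\eps>0$. For $T$ large enough, all $\gamma\in\Gamma$ and $y\in\Lambda$ with $(\gamma o/T,y)\in Q$ satisfy $\dist(\gamma^{-1}y,[\gamma^{-1}o])<\eps$.
\end{lemma}

\begin{proof}
It suffices to consider sequences with $T_n\to\infty$ and $(\gamma_no/T_n,y_n)\to(v,y)\in Q$. Then $\gamma_n\to\infty$, and we may assume \eqref{eq rank one}. We have $[v]=[a]$, so $\ip{a}{\hat y}\neq0$. Also $\ip{a}{o}\neq0$. Hence $\gamma_n^{-1}y_n$ and $[\gamma_n^{-1}o]$ both tend to $[b]$.
\end{proof}

\section{Invariant measures on the cone}\label{sec measures}

All measures are Radon measures, and convergence is tested on compactly supported continuous functions. For $T>0$ and a measure $\sigma$ on $V$ or on $\cone$, define the dilate $D_T\sigma$ by
\[
(D_T\sigma)(f):=T^{-h}\int f(w/T)\,d\sigma(w).
\]

\subsection{The Patterson measure}

\begin{lemma}\label{lem patterson}
There is a probability $\mu$ with support $\Lambda$ such that the measure $m$ on $\cone$ given by
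\begin{equation}\label{eq m}
m(f):=\int\!\!\int_0^\infty f(r\hat y)\,r^{h-1}dr\,d\mu(y)
\end{equation}
is $\Gamma$-invariant.
\end{lemma}

\begin{proof}
For $0<\eps<h$ and $R\geq1$, put
\[
\omega(\gamma):=\min\big(\|\gamma o\|^{\eps},R\|\gamma o\|^{-\eps}\big),\qquad W:=\sum_{\gamma}\omega(\gamma)\|\gamma o\|^{-h}.
\]
By the definition of $h$, the sum $W$ is finite and tends to infinity with $R$. Choose $R$ so that $W\geq1/\eps$. Each term of the probability $\mu_\eps:=W^{-1}\sum_\gamma\omega(\gamma)\|\gamma o\|^{-h}\delta_{[\gamma o]}$ then has mass at most $\eps$. By \eqref{eq directions}, a limit point $\mu$ of $\mu_\eps$ as $\eps\to0$ is carried by $\Lambda$. Formula \eqref{eq m} applied to $\mu_\eps$ gives the measure
\[
m_\eps(f)=W^{-1}\sum_\gamma\omega(\gamma)\int_0^\infty f(r\gamma o)\,r^{h-1}dr.
\]
For $\beta\in\Gamma$, the ratio $\omega(\beta\gamma)/\omega(\gamma)$ lies between $\|\beta\|^{-\eps}$ and $\|\beta\|^\eps$. So the limit $m$ is invariant. The support of $\mu$ is then closed and invariant, hence equal to $\Lambda$.
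\end{proof}

Clearly $D_Tm=m$. For $v\in E$ define a measure on $\Lambda_v$ by $d\mu_v(y):=|\ip{v}{\hat y}|^{-h}d\mu(y)$. Equivalently, $\mu_v(B)=h\,m\{w:[w]\in B,\ |\ip{v}{w}|\leq1\}$. Therefore
\[
\gamma_*\mu_v=\mu_{\gamma v}\qquad\text{and}\qquad\mu_{v/T}=T^h\mu_v.
\]
The measure $\mu_o$ is finite because $o\in\Om$.

\subsection{An exact count}

By Proposition \ref{prop cocompact} there is a non negative $\chi_0\in C_c(Z)$ which is positive somewhere on each orbit. Enlarging it, we may assume that $\chi_0(v,\cdot)\not\equiv0$ for every $v$ in the compact set $E_1:=\{v\in E:1\leq\|v\|\leq2\}$. Put
\[
\chi:=\frac{\chi_0}{\sum_\gamma\chi_0\circ\gamma}\qquad\text{and}\qquad k(v):=\int\chi(v,y)\,d\mu_v(y).
\]
Then $\chi\in C_c(Z)$ and $\sum_\gamma\chi\circ\gamma=1$. The function $k\in C_c(E)$ is non negative, and it is positive on $E_1$. In particular $m(k)>0$. We extend $k$ in any way to an element of $C_c(V)$.

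For $\varphi\in C(\PP)$ and $T\geq1$, consider the rescaled orbit with weight $\varphi$:
\[
\theta^\varphi_T:=T^{-h}\sum_{\gamma\in\Gamma}\varphi([\gamma^{-1}o])\,\delta_{\gamma o/T}.
\]
If $\psi\in C_c(Z)$, and $(\nu_v)_{v\in E}$ are measures on the sets $\Lambda_v$ with $\gamma_*\nu_v=\nu_{\gamma v}$, a change of variable in each term gives the \emph{unfolding formula}
\begin{equation}\label{eq unfold}
\int\varphi(y)\sum_\gamma\psi(\gamma o/T,\gamma y)\,d\nu_o(y)=\sum_\gamma\int\varphi(\gamma^{-1}y)\,\psi(\gamma o/T,y)\,d\nu_{\gamma o}(y).
\end{equation}

\begin{prop}\label{prop exact}
One has $\theta^1_T(k)=\mu_o(\Lambda)$ for every $T\geq1$. For every $\varphi\in C(\PP)$, one has $\theta_T^\varphi(k)\to\mu_o(\varphi)$ as $T\to\infty$.
\end{prop}

\begin{proof}
For $\psi=\chi$ and $\nu_v=\mu_v$, formula \eqref{eq unfold} reads
\[
\mu_o(\varphi)=T^{-h}\sum_\gamma\int\varphi(\gamma^{-1}y)\,\chi(\gamma o/T,y)\,d\mu_{\gamma o/T}(y).
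\]
The case $\varphi=1$ is the first assertion. In general, replacing $\varphi(\gamma^{-1}y)$ by $\varphi([\gamma^{-1}o])$ turns the right side into $\theta_T^\varphi(k)$. By Lemma \ref{lem small}, the error is at most $\theta_T^1(k)=\mu_o(\Lambda)$ times a quantity which tends to zero.
\end{proof}

\subsection{The minimum principle}

\begin{prop}\label{prop unique}
Let $\sigma$ be a positive $\Gamma$-invariant measure on $\cone$ such that $(D_T\sigma)(k)=m(k)$ for all $T>0$. Then $\sigma=m$.
\end{prop}

We first average over dilations, so that measures can be restricted to hyperplane sections of the cone. Fix a non negative $\kappa\in C_c(\R_{>0})$ with $\int\kappa(r)r^{h-1}dr=1$. Let $\nu$ be a $\Gamma$-invariant measure on $\cone$, possibly signed. Define its \emph{average} $\bar\nu$ and, for $v\in E$, its \emph{slice} $\nu_v$ by
\[
\bar\nu:=\int_0^\infty (D_r\nu)\,\kappa(r)r^{h-1}dr,\qquad
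\nu_v(\varphi):=\int\varphi([w])\,\kappa(|\ip{v}{w}|)\,d\nu(w)\quad\big(\varphi\in C_c(\Lambda_v)\big).
\]
Directly from the definitions,
\begin{equation}\label{eq slices}
\bar m=m,\qquad m_v=\mu_v,\qquad\gamma_*\nu_v=\nu_{\gamma v},\qquad(D_T\nu)_v=T^{-h}\nu_{v/T}.
\end{equation}
Here and below, the slices and the measures $\mu_v$ are defined by the same formulas for all positive multiples of vectors of $E$. For $f\in C_c(\cone\setminus v^\perp)$, the substitution $r=|\ip{v}{w}|/s$ gives
\begin{equation}\label{eq polar}
\bar\nu(f)=\int\!\!\int_0^\infty f(w/r)\,\kappa(r)\,\frac{dr}{r}\,d\nu(w)
=\int_0^\infty\!\!\int f\Big(\frac{s\hat y}{|\ip{v}{\hat y}|}\Big)\,d\nu_{v/s}(y)\,\frac{ds}{s}.
\end{equation}
Since $\nu_{v/s}$ is continuous in $s$, it follows that $\bar\nu\geq0$ implies $\nu_v\geq0$ for all $v$. Finally, for $\psi\in C_c(Z)$ put
\[
I_\psi(\nu,v):=\int\psi(v,y)\,d\nu_v(y)=\int\psi(v,[w])\,\kappa(|\ip{v}{w}|)\,d\nu(w).
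\]
The last integrand belongs to $C_c(E\times\cone)$. So $I_\psi$ is jointly continuous when $\nu$ ranges over a weak-star compact set.

\begin{proof}[Proof of Proposition \ref{prop unique}]
Let $\MM$ be the set of all measures satisfying the hypotheses. It is closed, and it is preserved by each $D_T$. Since $k>0$ on $E_1$, its elements have uniformly bounded mass on each shell $\{T\leq\|w\|\leq2T\}$. Hence $\MM$ is compact.

Let $\alpha\geq0$ be the largest number such that $\bar\sigma\geq\alpha m$ for all $\sigma\in\MM$. As $\bar\sigma(k)=m(k)$, we have $\alpha\leq1$. Suppose that $\alpha<1$, and consider
\[
\NN:=\{\sigma-\alpha m:\ \sigma\in\MM\}.
\]
This set is also compact and preserved by each $D_T$. For $\nu\in\NN$, the average $\bar\nu$ and all the slices $\nu_v$ are non negative, and $\bar\nu(k)=(1-\alpha)m(k)>0$.

\begin{claim}\label{claim nonzero}
For all $\nu\in\NN$ and $v\in\cone$ one has $\nu_v\neq0$.
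\end{claim}

\begin{proof}[Proof of Claim \ref{claim nonzero}]
The set $\{v\in\cone:\nu_v=0\}$ is $\Gamma$-invariant. It is closed, being the common zero set of the functions $I_\psi(\nu,\cdot)$. If it were non empty, it would be all of $\cone$ by Proposition \ref{prop minimal}. The open sets $\cone\setminus v^\perp$ with $v\in\cone$ cover $\cone$, so \eqref{eq polar} would give $\bar\nu=0$, which is false.
\end{proof}

\begin{claim}\label{claim lower}
There is $\eps>0$ such that $\nu_o\geq\eps\mu_o$ for all $\nu\in\NN$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim lower}]
Let $K:=\cone\cap\supp(k|_E)$, a compact set. By Claim \ref{claim nonzero}, for each $(\nu,v)\in\NN\times K$ there is a non negative $\psi\in C_c(Z)$ with $I_\psi(\nu,v)>k(v)$. This is an open condition on $(\nu,v)\in\NN\times E$. By compactness, a finite sum of such functions gives a single $\psi\geq0$, and a neighbourhood $U$ of $K$ in $E$, such that
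\begin{equation}\label{eq uniform}
I_\psi(\nu,v)\geq k(v)\qquad\text{for all }\nu\in\NN,\ v\in U.
\end{equation}
By Proposition \ref{prop cocompact}, $L:=\sup_Z\sum_\gamma\psi\circ\gamma$ is finite.

Let $\nu\in\NN$, let $\varphi\in C(\PP)$ be positive, and take $T$ large. By \eqref{eq directions}, every point $\gamma o/T$ where $k\neq0$ lies in $U$. By Lemma \ref{lem small}, $\varphi(\gamma^{-1}y)\geq\frac12\varphi([\gamma^{-1}o])$ whenever $\psi(\gamma o/T,y)\neq0$. By \eqref{eq slices}, $\nu_{\gamma o}=T^{-h}(D_{1/T}\nu)_{\gamma o/T}$, and $D_{1/T}\nu$ belongs to $\NN$. So \eqref{eq unfold} and \eqref{eq uniform} give
\[
L\,\nu_o(\varphi)\ \geq\ \tfrac12\,T^{-h}\sum_\gamma\varphi([\gamma^{-1}o])\,I_\psi(D_{1/T}\nu,\gamma o/T)\ \geq\ \tfrac12\,\theta_T^\varphi(k).
\]
By Proposition \ref{prop exact} the right side tends to $\frac12\mu_o(\varphi)$. As $L$ depends neither on $\nu$ nor on $\varphi$, the claim holds with $\eps=1/(2L)$.
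\end{proof}

Let $\nu\in\NN$. Claim \ref{claim lower} applied to $D_s\nu$ gives $\nu_{o/s}\geq\eps\,m_{o/s}$ for all $s>0$. Since $\cone\cap o^\perp=\emptyset$, formula \eqref{eq polar} with $v=o$ yields $\bar\nu\geq\eps m$. Thus $\bar\sigma\geq(\alpha+\eps)m$ for all $\sigma\in\MM$, against the choice of $\alpha$.

Therefore $\alpha=1$. For $\sigma\in\MM$, the measure $\bar\sigma-m$ is non negative and gives integral zero to every dilate of $k$. So $\bar\sigma=m$. This holds for every $\kappa$, and shrinking the support of $\kappa$ to $\{1\}$ gives $\sigma=m$.
\end{proof}

\section{Distribution of the orbit of $o$}\label{sec distribution}

\subsection{Proof of Theorem \ref{thm C}}

Theorem \ref{thm C} is the case $\varphi=1$ of the following proposition.

\begin{prop}\label{prop equi}
For every $\varphi\in C(\PP)$ one has
\[
\theta_T^\varphi\longrightarrow\frac{\mu_o(\varphi)}{m(k)}\,m\qquad\text{in }C_c(V)^*\text{ as }T\to\infty.
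\]
\end{prop}

\begin{proof}
By linearity we may assume $\varphi>0$. Since $k>0$ on $E_1$, Proposition \ref{prop exact} shows that $\#\{\gamma:T\leq\|\gamma o\|\leq2T\}=O(T^h)$ for $T\geq1$. Summing over dyadic shells, we find $c$ with $\#\{\gamma:\|\gamma o\|\leq R\}\leq cR^h$ for all $R>0$. So $\theta_T^\varphi$ gives mass at most $cr^h\max\varphi$ to the ball of radius $r$ about $0$. The family $(\theta_T^\varphi)_{T\geq1}$ is therefore relatively compact, and its limit points have no atom at $0$.

Let $\sigma=\lim\theta^\varphi_{T_n}$ with $T_n\to\infty$. By the first half of \eqref{eq directions}, $\sigma$ is carried by $\cone$. For $\beta\in\Gamma$ we have
\[
\beta_*\theta_T^\varphi=T^{-h}\sum_\gamma\varphi([\gamma^{-1}\beta o])\,\delta_{\gamma o/T},
\]
so the second half of \eqref{eq directions} shows that $\sigma$ is invariant. For $R>0$, Proposition \ref{prop exact} gives
\[
(D_R\sigma)(k)=\lim_n\theta^\varphi_{RT_n}(k)=\mu_o(\varphi).
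\]
By Proposition \ref{prop unique}, $\frac{m(k)}{\mu_o(\varphi)}\sigma=m$. So there is only one limit point.
\end{proof}

\subsection{Proof of Theorems \ref{thm A} and \ref{thm B}}

\begin{cor}\label{cor count}
Let $F:V\to[0,\infty)$ be continuous, homogeneous of degree one and positive on $\cone$. Then $\{\gamma\in\Gamma:F(\gamma o)\leq T\}$ is finite for every $T$, and for $\varphi,\varphi'\in C(\PP)$
\[
T^{-h}\sum_{F(\gamma o)\leq T}\varphi([\gamma^{-1}o])\,\varphi'([\gamma o])\longrightarrow\frac{\mu_o(\varphi)}{h\,m(k)}\int\varphi'(y)F(\hat y)^{-h}\,d\mu(y)\qquad(T\to\infty).
\]
\end{cor}

\begin{proof}
By compactness of $\Lambda$ and \eqref{eq directions}, there is $R$ such that $\|w\|<RF(w)$ for all $w\in\cone$, and for $w=\gamma o$ with finitely many exceptions $\gamma$. This gives finiteness. Up to these exceptions, the left side is the integral against $\theta_T^\varphi$ of
\[
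f(w):=\varphi'([w])\,\mathbf 1\{F(w)\leq1,\ 0<\|w\|\leq R\}.
\]
This function is bounded and has compact support. Its points of discontinuity in $\cone$ lie in $\{F=1\}$, which is $m$-null by \eqref{eq m}. So Proposition \ref{prop equi} applies to $f$, and \eqref{eq m} gives $m(f)=h^{-1}\int\varphi'(y)F(\hat y)^{-h}d\mu(y)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm A} and \ref{thm B}]
We use Corollary \ref{cor count} with $\varphi=\varphi'=1$.

First take $F(w)=|\ip{o}{w}|$, which is positive on $\cone$ because $o\in\Om$. Only finitely many $\gamma$ have $F(\gamma o)\leq1$. So by Lemma \ref{lem distances}(2), for large $t$,
\[
N_\Gamma(S^o,t)=\#\{\gamma:\ |\ip{o}{\gamma o}|\leq\cosh t\}\sim\frac{\mu_o(\Lambda)^2}{h\,m(k)}\Big(\frac{e^t}{2}\Big)^h.
\]
Next take $F=\|\cdot\|_\tau$. By Lemma \ref{lem distances}(1),
\[
N_\Gamma(S^o,\tau,t)=\#\big\{\gamma:\ \|\gamma o\|\leq\sqrt{\cosh 2t}\,\big\}\sim\frac{\mu_o(\Lambda)}{h\,m(k)}\Big(\frac{e^t}{\sqrt2}\Big)^h.
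\]
Both functions are non decreasing, hence finite for all $t$. The theorems hold with
\begin{equation}\label{eq constants}
M=\frac{2^h\,h\,m(k)}{\mu_o(\Lambda)^2}\qquad\text{and}\qquad M'=\frac{2^{h/2}\,h\,m(k)}{\mu_o(\Lambda)}.
\end{equation}
\end{proof}

\begin{rem}
The number $m(k)$ is the total mass, modulo $\Gamma$, of the measure $d\mu_v(y)\,dm(v)$ on $Z$. This is the Bowen-Margulis measure, through which the constants are expressed in \cite{Car}. The constant $M'$ is written $M'_{\rho,\tau}$ there, the point $o$ being fixed. It does depend on $o$: if $u,u'\in\tau$ are orthonormal, $\Gamma$ fixes $u'$ and $o=\cos(s)u+\sin(s)u'$, then $\|\gamma o\|\sim|\cos s|\,\|\gamma u\|$. \fin
\end{rem}

\appendix

\section{The exponent $h$ and the entropy of $\rho$}\label{app}

Let $\lambda_1(\gamma)$ be the logarithm of the spectral radius of $\gamma$, and let $\pi(t)$ be the number of conjugacy classes of $\Gamma$ with $\lambda_1\leq t$. In \cite{Car} the exponent $h$ appears as the entropy of $\rho$ in the sense of \cite{BCLS}, which is the exponential growth rate of $\pi$. We check that the two definitions agree. The argument is classical (compare Coornaert-Knieper \cite{CoK}).

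\begin{prop}
There is $c>1$ such that $c^{-1}e^{ht}/t\leq\pi(t)\leq ce^{ht}$ for large $t$.
\end{prop}

\begin{proof}
A hyperbolic group has finitely many conjugacy classes of elements of finite order \cite{GH}, and we ignore them. View $Z$ as a set of pairs of vectors, as in the proof of Proposition \ref{prop cocompact}. For $\gamma$ of infinite order, take $a_\gamma,b_\gamma$ on the attracting lines of $\gamma,\gamma^{-1}$ with $|\ip{a_\gamma}{b_\gamma}|=1$. The \emph{axis} of $\gamma$ is the curve $z_\gamma(s):=(e^sa_\gamma,e^{-s}b_\gamma)$ in $Z$. The element $\gamma$ translates it by $\lambda_1(\gamma)$.

By co-compactness, each class has a representative $\gamma$ whose axis meets a fixed compact set. Then \eqref{eq proper} gives $\|\gamma\|=O(e^{\lambda_1(\gamma)})$, and the upper bound follows from Corollary \ref{cor count}.

For the lower bound, take disjoint closed sets $B,B'\subset\PP$ whose interiors meet $\Lambda$. Let $\Sigma:=\{\gamma:[\gamma o]\in B,\ [\gamma^{-1}o]\in B'\}$. By Corollary \ref{cor count}, the number of $\gamma\in\Sigma$ with $\|\gamma\|\leq e^t$ is at least a constant times $e^{ht}$. These elements satisfy $\lambda_1(\gamma)\leq t$, so it suffices to show that a conjugacy class contains $O(t)$ of them.

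A limit \eqref{eq rank one} along $\Sigma$ has $[a]\neq[b]$, so $a\otimes b$ has the simple non zero eigenvalue $\ip{a}{b}$. Then $\gamma_n$ has infinite order for large $n$, and the attracting lines of $\gamma_n$ and $\gamma_n^{-1}$ tend to $[a]$ and $[b]$. Hence, after removing finitely many elements from $\Sigma$, there is a compact set $Q\subset Z$ which contains a segment of length one of the axis of every element of $\Sigma$.

Now let $\lambda_1(\gamma)\leq t$ and $\beta\gamma\beta^{-1}\in\Sigma$. After multiplying $\beta$ on the right by a power of $\gamma$, we have $\beta z_\gamma(n)\in Q$ for some integer $n\in[0,t+1]$. For each $n$, the number of such $\beta$ is at most $\#\{\beta':\beta'Q\cap Q\neq\emptyset\}$, which is finite. This gives the bound $O(t)$.
\end{proof}

\end{document}
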